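\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thh}{Theorem}[section]
\newtheorem{lem}[thh]{Lemma}
\newtheorem{cor}[thh]{Corollary}
\newtheorem{prop}[thh]{Proposition}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill $\blacksquare$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OX}{{\cal O}(X)}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lord}{\operatorname{lord}}

\title{Algebraic automorphisms, twists \\ and their rational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be an automorphism of an affine variety $X$ of dimension $n$ whose field of rational invariants has transcendence degree $n-1$. A theorem stated by Bonnet asserts that $\Phi$ belongs to an algebraic group, provided the ground field is algebraically closed of characteristic zero and the normalization of $X$ has only constant units. We observe that this fails for $X=\CC^3$, and we prove the correct statement over any field and with no condition on units: either $\Phi$ belongs to an algebraic group of dimension 1, or it is a twist, and then its degrees grow linearly. We also give a criterion valid for any number of invariants. Finally, we classify the twists of $\CC^3$ with two invariants. Up to iteration and fibrewise birational conjugacy they form exactly two families, and the conjugacy cannot always be made regular.
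\end{abstract}

\section{Introduction}

Let $k$ be any field, and let $X$ be a geometrically integral affine variety of dimension $n\geq 1$ over $k$. We write $\OX^{\nu}$ for the normalization of $\OX$. For an automorphism $\Phi$ of $X$, put $\Phi^*(b)=b\circ\Phi$, let $k(X)^{\Phi}$ be the fixed field of $\Phi^*$, and let $n(\Phi)$ be its transcendence degree over $k$. We call $\Phi$ {\em algebraic} if $\Phi=\varphi_g$ for an action $\varphi$ of a linear algebraic group $G$ on $X$ and some $g\in G(k)$.

Fix generators $x_1,\dots,x_N$ of $\OX$. The degree of a regular function is the least degree of a polynomial in the $x_j$ representing it, and $\deg\Phi=\max_j\deg(x_j\circ\Phi)$. If $\Phi$ is algebraic, then $\Phi^*$ is locally finite on $\OX$, so the sequence $\deg\Phi^m$ is bounded.

Theorem 1.1 of \cite{Bo} states that $n(\Phi)=n-1$ forces $\Phi$ to be algebraic, when $k$ is algebraically closed of characteristic zero and the units of $\OX^\nu$ are constant. That paper also asks what happens over other fields. The statement is not correct as it stands. Consider the following automorphism of $k^3$, well known as the action of a Dehn twist on the characters of the one-holed torus (see \cite{Go}):
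$$
\Phi_0(x,y,z)=(x,\;z,\;xz-y).
$$
It preserves $x$ and $y^2+z^2-xyz$, and an immediate induction gives $\deg\Phi_0^m=m+1$. So $n(\Phi_0)=2$, and $\Phi_0$ is not algebraic. The gap is in Lemma 3.3 of the arXiv version of \cite{Bo}. There $a^i+a^{-i}-a^s-a^{-s}$ is taken to be nonzero for all $i\neq s$, but it vanishes for $i=-s$.

Our first result says that this example shows the only way in which the statement can fail. Let $\tau\in\OX^\nu$ be a nonconstant invariant of $\Phi$, and let $a$ be a root of $T^2-\tau T+1$. We say that $\Phi$ is a {\em twist}, with {\em trace} $\tau$ and {\em multiplier} $a$, if for some $r\geq1$ the map $(\Phi^r)^*$ is diagonalizable on the $k(a)$-algebra
$$
\bigl(k(\tau)\cdot\OX\bigr)\otimes_{k(\tau)}k(a),
$$
and its eigenvalues generate the group $a^{\ZZ}$. In other words, the generic fibre of $\tau$ carries a faithful $G_m$-action over $k(a)$, and $\Phi^r$ acts on it as the nonconstant element $a$. For $\Phi_0$ one can take $r=1$ and $\tau=x$.

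\begin{thh}\label{main}
Let $X$ be a geometrically integral affine variety of dimension $n$ over an arbitrary field $k$, and let $\Phi$ be an automorphism of $X$ with $n(\Phi)=n-1$. Exactly one of the following holds.
\begin{enumerate}
\item $\Phi=\varphi_g$, where $\varphi$ is a faithful action of a commutative linear algebraic $k$-group of dimension $1$ and $g$ has infinite order. Then $\deg\Phi^m$ is bounded, and the periodic points of $\Phi$ in $X(\overline k)$ are not Zariski dense.
\item $\Phi$ is a twist. Then $cm\leq\deg\Phi^m\leq Cm$ for some $c,C>0$ and all $m\geq1$, and the periodic points of $\Phi$ in $X(\overline k)$ are Zariski dense.
\end{enumerate}
\end{thh}

Thus the conclusion of \cite{Bo} holds if and only if $\deg\Phi^m=o(m)$, and also if and only if the periodic points are not dense. The hypothesis on units in \cite{Bo} rules out the twists with $a\in k(X)$, but not those with $a$ quadratic over $k(X)$.

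\begin{cor}\label{space}
Let $k$ be any field. The automorphisms $\Phi$ of $\mathbb{A}^n_k$ with $n(\Phi)=n-1$ are all algebraic if and only if $n\leq2$.
\end{cor}

Part of Theorem \ref{main} extends to all values of $n(\Phi)$. Put $K=k(X)^\Phi$, and let $V\subset k(X)$ be the $K$-span of the $x_j\circ\Phi^m$, $m\in\ZZ$. Following Furter \cite{Fu}, we call $\Phi$ {\em quasi-locally finite} if $\dim_KV<\infty$. We then denote by $P_\Phi\in K[T]$ the minimal polynomial of $\Phi^*$ on $V$. Every algebraic automorphism is quasi-locally finite, and so is every automorphism with $n(\Phi)=n-1$ (Lemma \ref{curve}).

\begin{thh}\label{general}
Let $\Phi$ be a quasi-locally finite automorphism of $X$. If all roots of $P_\Phi$ are algebraic over $k$, then $\Phi=\varphi_g$ for a faithful action of a commutative linear algebraic $k$-group of dimension $n-n(\Phi)$. Otherwise $cm\leq\deg\Phi^m\leq Cm$ for some $c,C>0$ and all $m\geq1$, and $\Phi$ is not algebraic.
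\end{thh}

The idea of restricting $\Phi$ to a curve over $K$ and examining its multiplier is Bonnet's. Linear recurrences for the iterates of polynomial maps of $\CC^n$ were studied by Furter and Maubach \cite{FMa} for constant coefficients, and by Furter \cite{Fu} for invariant coefficients. Lemmas \ref{sequences} and \ref{integral} belong to that circle of ideas, and we claim no novelty for them when $X=\CC^n$. The group of Lemma \ref{group} is a linear instance of the groups attached to rational dynamical systems in \cite{BMS,KM}. For birational maps of surfaces preserving a rational fibration, the alternative between bounded and linear growth goes back to \cite{DF}.

By Corollary \ref{space}, the first affine space on which something new happens is $\CC^3$. If an automorphism of $\CC^3$ with two invariants is algebraic, one of its iterates lies in a $G_a$-action or in a $G_m$-action, and the latter is linearizable \cite{KKMR}. Our last theorem determines the remaining automorphisms. For $\theta\in\CC[t]$, set
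$$
M_\theta(t)=\begin{pmatrix}0&1\\-1&\theta(t)\end{pmatrix}.
$$

\begin{thh}\label{three}
Let $\Phi$ be a non-algebraic automorphism of $\CC^3$ with $n(\Phi)=2$. There exist a polynomial $f$ on $\CC^3$, an integer $r\geq1$, a nonconstant $\theta\in\CC[t]$, a finite set $S\subset\CC$ and an isomorphism
$$
h:\CC^3\setminus f^{-1}(S)\longrightarrow\CC^3\setminus q^{-1}(S),\qquad q\circ h=f,
$$
such that $q$ and $h\circ\Phi^r\circ h^{-1}$ have one of the following forms:
\begin{itemize}
\item[\rm(I)] $\CC^3=\CC\times\CC^2$, $q(t,v)=t$, and the map is $(t,v)\mapsto(t,M_\theta(t)v)$;
\item[\rm(II)] $\CC^3=\mathfrak{sl}_2(\CC)$, $q(Z)=\det Z$, and the map is $Z\mapsto M_\theta(\det Z)\,Z\,M_\theta(\det Z)^{-1}$.
\end{itemize}
In case {\rm(I)}, $f$ is a variable. The two cases are mutually exclusive. Conversely, all the maps in {\rm(I)} and {\rm(II)} are non-algebraic automorphisms of $\CC^3$ with two independent invariants.
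\end{thh}

The proof uses logarithmic differential forms to show that the general fibre of $f$ is a Danielewski surface $uu'=g(s)$. It then uses the integral monodromy of $f$ to show that $\deg g\leq2$. Polynomials whose generic fibre is a split Danielewski surface were studied by Daigle \cite{Da}. There every degree occurs, so the bound comes from the twisting.

It is natural to hope that $h$ can be taken to be an automorphism of $\CC^3$, or at least that $f$ is equivalent to $q$ in case (II), as it is in case (I). Both hopes are disproved in Section \ref{example}. We do not treat the analogue of Theorem \ref{three} in higher dimension or in positive characteristic.

\section{Reduction to a linear recurrence}

In this section and the next we write $R=\OX$, $F=k(X)$ and $A=K\cdot R\subset F$. Thus $A$ is a finitely generated $K$-algebra of dimension $n-n(\Phi)$, with fraction field $F$, and it is stable under $\Phi^*$.

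\begin{lem}\label{curve}
If $n(\Phi)=n-1$, then $\Phi$ is quasi-locally finite.
\end{lem}
\dem Here $F/K$ is a function field in one variable. Let $\Sigma$ be the sum of the finitely many places of $F/K$ at which some element of $A$ has a pole. Since $\Phi^*$ permutes these places, it preserves the Riemann--Roch space of $l\Sigma$ for every $l$. This space has finite dimension over $K$, and it contains $x_1,\dots,x_N$ for large $l$.
\qed

From now on $\Phi$ is quasi-locally finite and $P=P_\Phi$; note that $P(0)\neq0$. We let $T$ act on the ring of sequences $F^\ZZ$ by the shift, and we denote by $\Sol(P)$ the kernel of $P(T)$. It has dimension $\deg P$ over $F$, and $P$ is the minimal polynomial of the shift on it. For $b\in F$, put $\hat b=(b\circ\Phi^m)_{m\in\ZZ}$.

\begin{lem}\label{sequences}
The $F$-algebra homomorphism $A\otimes_KF\to F^\ZZ$, $b\otimes c\mapsto c\,\hat b$, is injective. It maps $V\otimes_KF$ onto $\Sol(P)$.
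\end{lem}
\dem Suppose that $b_1,\dots,b_l$ are linearly independent over $K$ and that $\sum c_i\hat b_i=0$, with $c_1=1$ and $l$ minimal. Applying $\Phi^*$ to every term and shifting, we get $\sum\Phi^*(c_i)\hat b_i=0$. By minimality $\Phi^*(c_i)=c_i$ for all $i$. The term of index $0$ is then a relation over $K$, a contradiction.

The image of $V\otimes_KF$ lies in $\Sol(P)$ and has dimension $\dim_KV\geq\deg P$. So it equals $\Sol(P)$.
\qed

\begin{lem}\label{integral}
The roots of $P$ and their inverses are integral over $R$. Moreover $\deg\Phi^m=O(m)$.
\end{lem}
\dem Let ${\cal M}$ be the $R$-module spanned by all shifts of $\hat x_1,\dots,\hat x_N$. It lies in $R^\ZZ\cap\Sol(P)$. An element of $\Sol(P)$ is determined by $\deg P$ consecutive terms, so ${\cal M}$ embeds in $R^{\deg P}$ and is finitely generated. The shift is an $R$-linear automorphism of ${\cal M}$. Hence the shift and its inverse satisfy monic equations over $R$. By Lemma \ref{sequences}, ${\cal M}$ spans $\Sol(P)$, which gives the first assertion.

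Choose generators $s_i$ of ${\cal M}$ that include the $\hat x_j$, and write $Ts_i=\sum_l\Gamma_{il}s_l$ for a matrix $\Gamma$ over $R$. Then $s_i(m)=\sum_l(\Gamma^m)_{il}\,s_l(0)$ for $m\geq0$, and this has degree $O(m)$.
\qed

We recall that the Zariski closure of a group of rational points of $GL(V)$ is a smooth subgroup, and that its formation commutes with field extensions.

\begin{lem}\label{group}
The Zariski closure $G$ of the group generated by $\Phi^*$ in $GL(V)$ is a commutative $K$-group of dimension $n-n(\Phi)$.
\end{lem}
\dem Evaluation at the powers of $\Phi^*$ embeds $K[G]\otimes_KF$ in $F^\ZZ$. The matrix coefficients of $V$ are sent into $\Sol(P)$. They span it, because each $\hat b$ with $b\in V$ is an $F$-linear combination of them. By Lemma \ref{sequences}, the $F$-algebra they generate is isomorphic to $A\otimes_KF$. Now $K[G]\otimes_KF$ is obtained from this algebra by inverting the determinant, which is not a zero divisor. So $\dim G=\dim A$.
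\qed

\section{Proofs of Theorems \ref{main} and \ref{general}}

\subsection{Proof of Theorem \ref{general}}

Assume first that the roots of $P$ are algebraic over $k$. Since $k$ is algebraically closed in $F$, we have $P\in k[T]$. The $k$-span $V_0\subset R$ of the $x_j\circ\Phi^m$ is then finite-dimensional, and $\Phi^*$ has minimal polynomial $P$ on it. Let $G_0$ be the closure of the group generated by $\Phi^*$ in $GL(V_0)$.

The groups $G_0$ and $G$ are the closures of $T^\ZZ$ in the unit groups of $k[T]/(P)$ and $K[T]/(P)$ respectively. Hence $G=G_0\times_kK$, and $\dim G_0=n-n(\Phi)$ by Lemma \ref{group}. The variety $X$ is a closed subvariety of the dual space of $V_0$. It is stable under a dense subgroup of $G_0$, and therefore under $G_0$. The resulting action is faithful because $V_0\subset R$, and one of its elements is $\Phi$.

Assume now that a root $\lambda$ of $P$ is transcendental over $k$. Choose a real valuation $v$ of $F(\lambda)$, trivial on $k$, with $v(\lambda)<0$. There is $C_0>0$ such that $v(b)\geq-C_0\deg b$ for all nonzero $b\in R$. The sequence $(\lambda^m)$ is annihilated by $P$. By Lemma \ref{sequences}, there are finitely many $b_i\in R$ and $c_i\in F(\lambda)^*$ such that
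$$
\lambda^m=\sum_ic_i\,(b_i\circ\Phi^m)\qquad\mbox{for all }m\in\ZZ .
$$
Therefore
$$
m\,v(\lambda)\geq\min_iv(c_i)-C_0\,(\max_i\deg b_i)\deg\Phi^m .
$$
This gives the lower bound, and Lemma \ref{integral} gives the upper bound.
\qed

\subsection{Proof of Theorem \ref{main}}

By Lemmas \ref{curve} and \ref{group}, $\Phi$ is quasi-locally finite and $\dim G=1$. In particular $\Phi$ has infinite order. A twist is never algebraic, since it has an eigenvalue transcendental over $k$. So the two cases exclude each other.\medskip

\noindent\underline{First case}: all roots of $P$ are algebraic over $k$.\medskip

The previous proof provides a group $G_0$ of dimension 1 in which the powers of $\Phi$ are dense. The stabilizer of a periodic point has finite index in $G_0$, so it contains the identity component. The fixed locus of this component is a proper closed subset of $X$, since the action is faithful. Thus assertion 1 holds.\medskip

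\noindent\underline{Second case}: some root of $P$ is transcendental over $k$.\medskip

Choose $r\geq1$ such that $\Psi^*=(\Phi^r)^*$ lies in the identity component $G^\circ$ of $G$. Since $\Psi^*$ is not unipotent, $G^\circ$ is a torus of dimension 1. Let $\chi$ generate its group of characters over a separable closure of $K$, and set $a=\chi(\Psi^*)$. The Galois group maps $\chi$ to $\chi^{\pm1}$, so $\tau=a+a^{-1}$ belongs to $K$.

On $V\otimes_K\overline K$ the map $\Psi^*$ is diagonalizable. Its eigenvalues generate $a^\ZZ$, because $G^\circ$ acts faithfully on $V$. These eigenvalues are the $r$-th powers of the roots of $P$. So $a$ is transcendental over $k$, and $a$ and $a^{-1}$ are integral over $R$ by Lemma \ref{integral}. Hence $\tau$ is a nonconstant element of $\OX^\nu$.

Since $V$ generates $A$, every element of $R$ is annihilated by $P_l(\Psi^*)$ for large $l$, where
\begin{equation}\label{cheb}
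P_l(T)=\prod_{i=-l}^{l}(T-a^i)\in k[\tau][T].
\end{equation}
The roots of $P_l$ are distinct, so $\Psi^*$ is diagonalizable on $(k(\tau)\cdot R)\otimes_{k(\tau)}k(a)$, with eigenvalues in $a^\ZZ$. The image of this algebra spans $A\otimes_K\overline K$, so all the eigenvalues on $V\otimes_K\overline K$ occur. Thus $\Phi$ is a twist. The growth of its degrees is given by Theorem \ref{general}.

Finally, fix $l$ such that $P_l(\Psi^*)$ annihilates all the $x_j$. Let $\zeta\in\overline k$ be a root of unity of order greater than $2l$. Let $p$ be a $\overline k$-point of the normalization of $X$ with $\tau(p)=\zeta+\zeta^{-1}$. The sequences $m\mapsto(x_j\circ\Psi^m)(p)$ satisfy a linear recurrence whose characteristic roots $\zeta^i$, $|i|\leq l$, are distinct roots of unity. So the image of $p$ in $X$ is periodic. There are infinitely many such values $\zeta+\zeta^{-1}$, and $\tau$ is dominant. Hence these points are dense.
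\qed

\subsection{Proof of Corollary \ref{space}}

For $n\geq3$, take $\Phi_0\times{\rm Id}$. For $n=1$, all automorphisms have degree 1. For $n=2$, the Jung--van der Kulk theorem implies that $\deg\Phi^m$ is either bounded or grows exponentially (see \cite{FM}). So the second case of Theorem \ref{main} cannot occur for $n\leq2$.
\qed

\section{Proof of Theorem \ref{three}}

Let $\Phi$ be as in Theorem \ref{three}. By Theorem \ref{main} it is a twist. Let $r,\tau,a$ be as in the definition of a twist, and put $\Psi=\Phi^r$, $R=\CC[x,y,z]$ and $F=\CC(x,y,z)$. Let $R_0$ be the ring of $\Psi$-invariant polynomials, and let $K_0=F^\Psi$. The field $K_0$ is finite over $F^\Phi$, so it has transcendence degree 2.

\subsection{The ring of invariants}

\begin{lem}\label{factors}
If $p\in R$ satisfies $p\circ\Psi^j=cp$ with $j\geq1$ and $c\in\CC^*$, then $p\in R_0$. Every factor in $R$ of a nonzero element of $R_0$ lies in $R_0$. The ring $R_0$ is a finitely generated factorial ring with fraction field $K_0$.
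\end{lem}
\dem Decompose $p$ into eigenvectors of $\Psi^*$. A nonzero component with eigenvalue $a^i$ gives $a^{ij}=c$. This forces $i=0$, since $a$ is transcendental. So $p\in R_0$.

Write a nonzero element of $K_0$ as a quotient of coprime polynomials. Their prime factors are permuted by $\Psi^*$ up to scalars, so they lie in $R_0$ by the first assertion. This proves everything except finite generation. That follows from Zariski's theorem \cite{Za}: the intersection of $R$ with a subfield of $F$ of transcendence degree at most 2 over $\CC$ is finitely generated.
\qed

By the Stein factorization of $\tau$, the algebraic closure of $\CC(\tau)$ in $F$ is a field $L=\CC(f)$, where $f\in R$ has irreducible general fibres and $\tau=\theta(f)$ for some $\theta\in\CC[t]$. The group generated by $\Psi^*$ acts on $\CC[f]$ through a finite quotient, so $f\in R_0$ by Lemma \ref{factors}.

Both $a$ and $a^{-1}$ are integral over $R$, and $R^*=\CC^*$. Hence $a\notin F$. Write
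$$
L'=L(a)=L(\sqrt\Delta),\qquad\Delta\in\CC[f]\mbox{ squarefree},
$$
and let $\sigma$ be the involution of $F(a)$ over $F$. The smooth affine curve $H:w^2=\Delta(t)$ carries the nonconstant unit $a$, so it is not a line. Consequently:
\begin{equation}\label{tworoots}
\Delta\mbox{ has at least two distinct roots.}
\end{equation}

A subscript $L$ will denote the tensor product with $L$ over $\CC[f]$. The algebra in the definition of a twist is
$$
B=R_L\otimes_LL'=\bigoplus_{i\in\ZZ}B_i\subset F(a),
$$
where $B_i$ is the eigenspace of $\Psi^*$ for $a^i$. It is a smooth $L'$-algebra of dimension 2. We have $B_0=(R_0)_L\otimes_LL'$ and $\sigma(B_i)=B_{-i}$. The set of $i$ with $B_i\neq0$ is symmetric, is closed under addition, and generates $\ZZ$. So every $B_i$ is nonzero.

\subsection{The quotient of the generic fibre is a line}

Let $\xi$ be a rational $m$-canonical form of a function field over $\CC$, and let $v$ be a divisorial valuation of that field. Put $\lord_v(\xi)={\rm ord}_v(\xi)+m$. Thus $\xi$ is regular at $v$ if and only if $\lord_v(\xi)\geq m$. We use two standard facts.
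\begin{itemize}
\item[(a)] A top-degree form $d\log b_1\wedge\dots\wedge d\log b_j$ has $\lord_v\geq0$ for every $v$.
\item[(b)] If $v'$ extends $v$ to a finite extension with ramification index $e$, then $\lord_{v'}=e\cdot\lord_v$.
\end{itemize}
We also use Kawamata's addition theorem \cite{Kaw} for the logarithmic Kodaira dimension $\overline\kappa$: if $W\to H$ is a dominant morphism of smooth varieties whose general fibre is an irreducible curve $C$, then $\overline\kappa(W)\geq\overline\kappa(C)+\overline\kappa(H)$.

\begin{prop}\label{line}
We have $(R_0)_L=L[s]$ for some $s$.
\end{prop}
\dem Let $Y=\Spec R_0$. Forms of the affine line are trivial in characteristic zero. So it suffices to show that the general fibre $C$ of $f:Y\to\CC$, a smooth irreducible affine curve, is a line. Suppose that it is not. Then $\overline\kappa(C)\geq0$.

Let $Y'$ be the normalization of $Y$ in $K_0(a)$, and let $W$ be its minimal resolution. The involution $\sigma$ acts on $W$, and $W$ maps to $H$ with general fibre $C$. Since $\overline\kappa(H)\geq0$, we get $\overline\kappa(W)\geq0$. So $W$ carries a nonzero logarithmic $m$-canonical form $\eta$. Replacing $\eta$ by $\eta\cdot\sigma^*\eta$, we may assume that $m$ is even and that $\sigma^*\eta=\eta$.

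Choose a nonzero $u\in B_1$. It is transcendental over $K_0(a)$, because its orbit under $\Psi^*$ is infinite. Write $\eta=\lambda\,\omega^m$, with $\omega$ a rational 2-form on $W$, and set
$$
\xi=\lambda\,(\omega\wedge d\log u)^m .
$$
This nonzero form does not depend on the choice of $\omega$. Since $u\,\sigma(u)\in K_0$, we have $\omega\wedge\sigma^*(d\log u)=-\omega\wedge d\log u$. Hence $\xi$ is $\sigma$-invariant, and it is a rational $m$-canonical form on $\CC^3$.\medskip

\noindent\underline{First step}: $\lord_v(\xi)\geq0$ for every divisorial valuation $v$.\medskip

By (b), we may take $v$ on $F(a)$. Compactify $W$ by a simple normal crossing divisor, and choose a closed point in the closure of the centre of $v$. In local coordinates adapted to the boundary at this point, $\eta=\lambda\,(d\log z_1\wedge d\log z_2)^m$ with $\lambda$ regular. So $v(\lambda)\geq0$, and (a) applies.\medskip

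\noindent\underline{Second step}: $\xi$ is regular on $\CC^3$.\medskip

Let $p\in R$ be prime, let $v$ be its valuation, and let $v'$ extend $v$ to $F(a)$.

Suppose first that $p\notin R_0$. By Lemma \ref{factors}, $v'$ is trivial on $K_0(a)$. In particular $v'$ is unramified over $v$, and $v'\geq0$ on $B$. Since $u\,\sigma(u)\in K_0^*$, we get $v'(u)=0$. So $\lambda$, $\omega$ and $d\log u$ are all regular at $v'$, and $\xi$ is regular at $v$.

Suppose now that $p\in R_0$. Then $v$ restricts to the valuation of the curve $\Gamma=\{p=0\}$ of $Y$. Choose $b\in R_0$ nonconstant on $\Gamma$. Choose $w=p^{-j}\sqrt\Delta$ such that $w^2$ has order 0 or 1 along $\Gamma$. In both cases the form
$$
\omega=w^{-1}\,dp\wedge db
$$
generates the canonical sheaf of $Y'$ at the generic points of the curves above $\Gamma$. Write $\eta=\lambda\,\omega^m$. Since $\sigma^*\omega=-\omega$ and $m$ is even, we have $\lambda\in K_0$. Since $\eta$ is regular on $W$, we have $v(\lambda)\geq0$. The form
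$$
\Omega=\omega\wedge d\log u=\frac{pb}{w}\;d\log p\wedge d\log b\wedge d\log u
$$
is $\sigma$-invariant, so it is a rational form on $\CC^3$. By (a), $\lord_{v'}(\Omega)\geq v'(p/w)>0$. By (b), the integer $\lord_v(\Omega)$ is positive. So $\Omega$ is regular at $v$, and so is $\xi=\lambda\,\Omega^m$.\medskip

By the second step, $\xi=Q\,(dx\wedge dy\wedge dz)^m$ for a nonzero polynomial $Q$. Along the plane at infinity we find $\lord(\xi)=-\deg Q-3m<0$. This contradicts the first step.
\qed

The next lemma is a special case of the description of hyperbolic $G_m$-surfaces in \cite{FZ}. We give a direct proof.

\begin{lem}\label{equation}
There are $u\in B_1$ and a nonzero squarefree $g\in L[s]$ such that, with $u'=\sigma(u)$,
$$
B=L'[s,u,u']/(uu'-g(s)).
$$
\end{lem}
\dem We have $B_0=L'[s]$. Each $B_i$ is a finitely generated torsion-free $B_0$-module. It has rank one, because the quotient of two nonzero elements of $B_i$ lies in $K_0(a)=L'(s)$. So each $B_i$ is free. Let $u$ generate $B_1$. Then $u'$ generates $B_{-1}$, and $g=uu'$ lies in $L[s]$.

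Let $\pi$ be a prime of $B_0$, lying over a prime $p$ of $L[s]$. By Lemma \ref{factors}, $p$ remains prime in $R_L$. Hence $B/pB=(R_L/p)\otimes_LL'$ is reduced, and so is its direct factor $B/\pi B$. As $u\notin\pi B$, we get $u^i\notin\pi B$ for all $i\geq1$. This holds for every $\pi$, so $u^i$ generates $B_i$. Likewise $u'^i$ generates $B_{-i}$. This gives the presentation, and $g$ is squarefree because $B$ is smooth.
\qed

\subsection{The monodromy of $f$}

Choose a finite set $S\subset\CC$, containing the roots of $\Delta$, outside which $f$ is a locally trivial fibration and the presentation of Lemma \ref{equation} specializes, with $g$ keeping its degree and having simple roots. Let $E$ be the fibre over a base point. Join the base point to small discs around the points $c\in S$ by paths that meet only at the base point. Let $\mu_c$ be the resulting monodromy operators. For $j\geq1$ there is a decomposition
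\begin{equation}\label{vanishing}
H_j(E,\ZZ)=\bigoplus_{c\in S}V_c,\qquad(\mu_c-1)\,H_j(E,\ZZ)\subset V_c
\end{equation}
(see \cite{NN,DN}).

We recall the reason. Let $N_c$ be the preimage of the path and the disc attached to $c$. The union of the $N_c$ is homotopy equivalent to $\CC^3$, and they meet along $E$. So $H_j(E)\simeq H_{j+1}(\CC^3,E)\simeq\bigoplus_cH_{j+1}(N_c,E)$. The summand $V_c$ is the kernel of $H_j(E)\to H_j(N_c)$, and a cycle of $E$ is homologous in $N_c$ to its image under $\mu_c$.

\begin{prop}\label{degree}
The degree $d$ of $g$ is $1$ or $2$. If $d=2$, translate $s$ so that $g=\gamma(s^2-e)$ with $\gamma,e\in L^*$. Then $e\Delta$ has odd order at no more than one point of $\CC$.
\end{prop}
\dem Put $\epsilon_c=-1$ if $\Delta(c)=0$, and $\epsilon_c=1$ otherwise. The loop around $c$ exchanges $u$ and $u'$ exactly when $\epsilon_c=-1$.

If $d=0$, then $E\simeq\CC^*\times\CC$, and $\mu_c=\epsilon_c$ on $H_1(E,\ZZ)=\ZZ$. By (\ref{tworoots}), two of the summands $V_c$ of $\ZZ$ would be nonzero, which is impossible.

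So $d\geq1$. Let $s_1,\dots,s_d$ be the roots of $g$ at the base point. Consider the lines $\ell_i=\{u=0,\,s=s_i\}$ and $\ell_i'=\{u'=0,\,s=s_i\}$ of $E$. The complement of the $\ell_i$ is $\CC^*\times\CC$, and $u$ vanishes simply along each $\ell_i$. By the Gysin sequence, $H^2(E,\ZZ)$ is generated by the classes $[\ell_i]$, with the single relation $\sum[\ell_i]=0$. Also $[\ell_i']=-[\ell_i]$, because $\ell_i+\ell_i'$ is the divisor of $s-s_i$. The second homology of an affine surface is free, so we obtain
$$
H_2(E,\ZZ)=\Lambda:=\Bigl\{(n_i)\in\ZZ^d\;\Big|\;\sum n_i=0\Bigr\},\qquad\mu_c=\epsilon_c\rho_c,
$$
where $\rho_c$ is the permutation of the roots of $g$.

Suppose that $d\geq3$. Choose a prime number $l$ that divides $d$ if $d$ is odd, and that divides $d/2$ if $d$ is even. Let $c$ be a root of $\Delta$. Then $V_c$ is a direct summand of $\Lambda$ containing $(\rho_c+1)\Lambda$. If $(\rho_c+1)n$ has coordinate sum zero, so does $n$. Therefore
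$$
V_c\supset\Lambda\cap I_c,\qquad\mbox{where }I_c=\ZZ^d\cap(\rho_c+1)\QQ^d .
$$
The group $I_c$ contains ${\bf 1}=(1,\dots,1)$. It also contains the image of a basis vector under $\rho_c+1$, which has coordinate sum 2. If $d$ is odd, then $\rho_c$ has a cycle of odd length. The map $\rho_c+1$ is invertible over $\QQ$ on the span of this cycle, so $I_c$ contains a basis vector. In all cases, $I_c$ contains a vector $w_c$ with coordinate sum $d/l$. Hence
$$
y_c={\bf 1}-l\,w_c\in V_c,\qquad y_c\notin l\Lambda .
$$
By (\ref{tworoots}), $\Delta$ has a second root $c'$. We have $y_c-y_{c'}=l(w_{c'}-w_c)\in l\Lambda$. Since the sum (\ref{vanishing}) is direct, this implies $y_c\in lV_c$, a contradiction. So $d\leq2$.

If $d=2$, then $\Lambda=\ZZ$, and $\mu_c=-1$ exactly when $e\Delta$ has odd order at $c$. At most one of the $V_c$ is nonzero, so this happens for at most one $c$.
\qed

\subsection{Normal forms}

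Write $u=\alpha+\beta\sqrt\Delta$ with $\alpha,\beta\in R_L$. Taking $\sigma$-invariants in Lemma \ref{equation}, we get
$$
R_L=L[s,\alpha,\beta]/(\alpha^2-\Delta\beta^2-g(s)).
$$
The map $\Psi^*$ fixes $s$ and acts on $L\alpha+L\beta$ with eigenvalues $a$ and $a^{-1}$. An $L$-isomorphism between the generic fibres of $f$ and $q$ extends over the complement of a finite subset of $\CC$. So it suffices to find the normal forms over $L$.\medskip

\noindent\underline{First case}: $d=1$.\medskip

Then $R_L=L[\alpha,\beta]$. The characteristic polynomial $T^2-\theta(f)T+1$ is irreducible over $L$. So $v_1=\alpha$ and $v_2=\Psi^*\alpha$ form a basis of $L\alpha+L\beta$, and $\Psi^*v_2=\theta(f)v_2-v_1$. This is form (I). The general fibres of $f$ are isomorphic to $\CC^2$, and Kaliman's theorem \cite{Kal} states that such a polynomial on $\CC^3$ is a variable.\medskip

\noindent\underline{Second case}: $d=2$.\medskip

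The generic fibre is the quadric $\alpha^2-\Delta\beta^2-\gamma s^2=-\gamma e$. By Tsen's theorem, the ternary form on the left is isotropic over $L$. Its determinant is $\gamma\Delta$. After a linear change of coordinates, the equation becomes
$$
p_0p_2-p_1^2=\delta,\qquad\delta\in e\Delta\cdot L^{*2}.
$$
If $\delta$ were a square, $p_1^2+\delta$ would split and this quadric would not be factorial. But $R_L$ is a localization of $R$. So Proposition \ref{degree} shows that $\delta$ has odd order at exactly one point of $\CC$. After translating $f$ and rescaling the $p_i$, we may assume that $\delta=f$. The equation now reads $\det Z=f$, where
$$
Z=\begin{pmatrix}p_1&-p_0\\p_2&-p_1\end{pmatrix}.
$$

The automorphism $\Psi$ is linear in the $p_i$, preserves $\det Z$, and has eigenvalues $a,1,a^{-1}$. So it lies in $SO(\det)(L)=PGL_2(L)$. It is conjugation by a matrix $U\in GL_2(L)$ whose eigenvalues have ratio $a^{\pm1}$. The matrix $U^2/\det U$ has eigenvalues $a$ and $a^{-1}$, so it is conjugate in $GL_2(L)$ to $M_\theta(f)$. Thus $\Psi^2=\Phi^{2r}$ has form (II).\medskip

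Conversely, the maps (I) and (II) are twists, with traces $\theta(q)$ and $\theta(q)^2-2$ respectively. Besides $q$, they preserve $v_1^2-\theta(t)v_1v_2+v_2^2$ and ${\rm tr}(ZM_\theta(\det Z))$ respectively. These functions are nonconstant on the general fibres of $q$. So the maps are not algebraic and have two independent invariants.

The two cases exclude each other because of the next lemma, since a smooth affine quadric is not isomorphic to $\CC^2$. This completes the proof of Theorem \ref{three}.

\begin{lem}\label{unique}
Let $\Phi$ be a twist of $\CC^3$. Any two traces of positive iterates of $\Phi$ are algebraically dependent. Hence $f$ is determined by any such iterate, up to an affine change $f\mapsto c_1f+c_2$.
\end{lem}
\dem Let $a_1$ and $a_2$ be the two multipliers. Pass to a common iterate $\Psi$, replacing $a_1,a_2$ by suitable powers. Choose $b\in R$ that is not $\Psi$-invariant. The sequence $(b\circ\Psi^m)$ is annihilated by the two polynomials (\ref{cheb}) formed with $a_1$ and $a_2$, and so by their greatest common divisor in $\overline F[T]$. This divisor does not divide $T-1$. Thus $a_1^i=a_2^j$ for some nonzero $i,j$, and the traces are dependent. The last assertion follows, because $\CC[f]$ is the ring of all polynomials that are algebraic over the field generated by a trace.
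\qed

\section{A twist with no regular normal form}\label{example}

We finish by showing that the set $S$ in Theorem \ref{three} cannot be dispensed with. The polynomials below come from Freudenburg's local slice construction \cite{Fr}, in the generalized form used by Kuroda \cite{Ku}. Set
$$
p_0=xz-y^3,\qquad p_1=yp_0-x,\qquad p_2=zp_0^2-2y^2p_0+xy,
$$
$$
f=p_0p_2-p_1^2=zp_0^3-3y^2p_0^2+3xyp_0-x^2 .
$$
Expanding, one finds
\begin{equation}\label{inverse}
xf=p_0^4+p_1^3,\qquad yf=p_0^3+p_1p_2,\qquad zf^2=p_2^3+3p_0^2p_1p_2+p_0^5-p_0p_1^3 .
\end{equation}
Therefore $R[1/f]=\CC[p_0,p_1,p_2][1/f]$. Define two locally nilpotent derivations of this ring, both annihilating $f$, by
$$
\partial_1:(p_0,p_1,p_2)\mapsto(0,p_0,2p_1),\qquad\partial_2:(p_0,p_1,p_2)\mapsto(2p_1,p_2,0).
$$
By (\ref{inverse}), $f^2\partial_1$ and $f^2\partial_2$ map $x,y,z$ into $\CC[p_0,p_1,p_2]\subset R$. So they are locally nilpotent derivations of $R$.

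\begin{prop}
The automorphism $\Phi$ of $\CC^3$ given by $\Phi^*=\exp(f^2\partial_1)\circ\exp(f^2\partial_2)$ is a twist with $n(\Phi)=2$. No positive iterate of $\Phi$ is conjugate in ${\rm Aut}(\CC^3)$ to a map of the form {\rm(I)} or {\rm(II)}.
\end{prop}
\dem On the $\CC(f)$-span of $p_0,p_1,p_2$, the map $\Phi^*$ acts as the symmetric square of a product of two opposite elementary matrices with off-diagonal entry $f^2$. This product has determinant 1 and trace $2+f^4$. So $\Phi$ is a twist with trace $(2+f^4)^2-2$. It fixes $f$ and a nonzero $\CC(f)$-linear form in the $p_i$, so $n(\Phi)=2$.

The general fibres of $f$ are irreducible quadrics. By Lemma \ref{unique}, a conjugacy in ${\rm Aut}(\CC^3)$ would carry $f$ to $c_1q+c_2$. But $f$ belongs to the ideal $(x,y)^2$, so it is critical along the whole $z$-axis, whereas $q$ has at most one critical point.
\qed

\end{document}
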